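\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\def\P{\mathbf P}
\def\E{\mathbf E}
\def\G{\mathrm G}
\def\Gb{\widehat{\mathrm G}}
\def\Z{\mathrm Z}
\def\M{\mathrm M}
\def\dd{\mathrm d}
\def\ii{\mathrm i}
\def\hor{\mathrm{hor}}
\def\Exp{\mathrm{Exp}}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Exact tails in the stationary exponential LPP]
{Exact tail asymptotics in the stationary exponential last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the tail of the geodesic exit point and the right tail of the last-passage time in the increment-stationary exponential corner growth model. The estimates are uniform from moderate to large deviations and do not restrict the direction of the endpoint. On the KPZ scale the exit point tail is $\frac{243\sqrt3}{32\pi}\,t^{-6}e^{-8t^3/27}$, of which only the power $t^3$ in the exponent had been proved. As an application of our formulas, we show that the law of the competition interface converges at speed $n^{-2/3}$.
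\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the asymptotics of two tail probabilities in the increment-stationary exponential last-passage percolation (LPP). Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20} used an identity of Rains \cite{Rai} to bound both of them. They showed that the exit point of the geodesic to $(m,n)$ exceeds $t(m+n)^{2/3}$ with probability at most $e^{-ct^3}$. They also showed that on the KPZ scale the logarithm of the right tail of the last-passage time is $-\frac23t^{3/2}+O(t)$. Both theorems concern endpoints near the characteristic direction and inside a cone away from the axes.

The exit point bound was also obtained by Bhatia \cite{Bha}, and lower bounds $e^{-Ct^3}$ are in \cite{SS,EJS23}. To our knowledge these bounds, with unspecified constants $c$ and $C$, are still the best available. We find the constant, the polynomial prefactor, and the form that the answer takes on every larger scale.

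Our results are the following, with (ii) and (iii) the main ones.
\begin{enumerate}[\normalfont(i)]\itemsep=1pt
\item An upper bound for the exit point, valid for all $m,n$, with the exact exponent and no prefactor (Theorem \ref{TExit}(a)).
\item Exact asymptotics for the tail of the exit point (Theorem \ref{TExit}(b) and Corollary \ref{CExit}).
\item Exact asymptotics for the right tail of the last-passage time (Theorem \ref{TTail} and Corollary \ref{CTail}).
\item A formula for the law of the competition interface and its exact speed of convergence (Theorem \ref{TCif}).
\end{enumerate}

The proof of (i) is probabilistic. It is the argument for \cite[Proposition 2.7]{EJS20} with Harris' inequality in place of the Cauchy--Schwarz inequality, a change which doubles the exponent. The other items rely on one input from integrable probability, the one-point formula of Borodin and P\'ech\'e \cite{BP}. The main step is Lemma \ref{LDens}, which recovers from that formula the joint law of the last-passage time and the first step of the geodesic.

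\subsection*{Notation and conventions}
$\Exp(\theta)$ is the exponential distribution of rate $\theta$, and $[n]=\{1,\dots,n\}$. The constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ are absolute unless stated otherwise, and may change from line to line. Contours are positively oriented, and $\oint$ includes the factor $(2\pi\ii)^{-1}$. We write
\[
S_\delta=\{(x,y)\in(0,\infty)^2:\delta\le x/y\le\delta^{-1}\},\qquad
\varkappa_m=\frac{\sqrt{2\pi m}\,(m/e)^m}{m!}.
\]
By Stirling's formula, $0.9<\varkappa_m<1$ and $\varkappa_m=1+O(1/m)$.

\section{Model and main results}

\subsection{Last-passage times and exit points}

Let $\{\eta(i,j)\}_{i,j\in\bbZ}$ be independent $\Exp(1)$ variables. Given $w>0$ and $z<1$, and for $i,j\ge1$, place the weight $\eta(i,j)$ at $(i,j)$, the weight $\eta(i,0)/w$ at $(i,0)$, and the weight $\eta(0,j)/(1-z)$ at $(0,j)$. The origin has weight $0$. The last-passage time between two vertices is the largest total weight of an up-right path joining them, endpoints included. The a.s.\ unique maximizing path is the geodesic.

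Fix $m,n\ge1$. Let $\G=\G(m,n)$, $H^w$ and $V^z$ be the last-passage times to $(m,n)$ from $(1,1)$, $(1,0)$ and $(0,1)$, respectively. The last-passage time from the origin is
\[
\Gb^{w,z}=\max\{H^w,V^z\}.
\]
For $z\in(0,1)$ the process $\Gb^z=\Gb^{z,z}$ is increment-stationary. The exit point $\Z^{z,\hor}(m,n)$ is the number of initial horizontal steps of its geodesic. Thus $\Z^{z,\hor}(m,n)>0$ a.s.\ if and only if $H^z>V^z$. Vertical exit points are covered by the symmetry $(m,n,z)\mapsto(n,m,1-z)$.

By the Burke property \cite{BCS}, the increments of $\Gb^z$ along column $k$ are independent $\Exp(1-z)$ variables. They are independent of the weights to the right of that column. Taking them as a new vertical boundary gives the known identity \cite[Lemma A.2]{Sep}
\begin{equation}\label{EShift}
\P\{\Z^{z,\hor}(m,n)>k\}=\P\{\Z^{z,\hor}(m-k,n)>0\}\quad\text{for }0\le k<m.
\end{equation}

\subsection{Rate functions}

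Define
\[
\M(u)=\frac mu+\frac n{1-u},\qquad f_s(u)=e^{-su}\frac{u^m}{(1-u)^n},\qquad\text{so that}\quad \frac{f_s'}{f_s}=\M-s .
\]
One has $\E[\Gb^z]=\M(z)$. The identity of Rains \cite{Rai}, \cite[Proposition 2.1]{EJS20} reads
\begin{equation}\label{ERains}
\E\bigl[e^{(w-z)(\Gb^{w,z}-s)}\bigr]=\frac{f_s(w)}{f_s(z)}\quad\text{for }w,z\in(0,1)\text{ and real }s.
\end{equation}
The function $\M$ is strictly convex on $(0,1)$. Its minimum $\gamma$, its minimizer $\zeta$ and the fluctuation scale $\sigma$ are
\[
\gamma=(\sqrt m+\sqrt n)^2,\qquad \zeta=\frac{\sqrt m}{\sqrt m+\sqrt n},\qquad \sigma=\Bigl(\frac{\gamma}{\zeta(1-\zeta)}\Bigr)^{1/3}.
\]
For $s>\gamma$ let $\xi_-<\zeta<\xi_+$ be the two solutions of $\M(u)=s$, and put
\[
\lambda=\xi_+-\xi_-,\qquad \alpha=\M'(\xi_+),\qquad \beta=-\M'(\xi_-),\qquad
I=\int_{\xi_-}^{\xi_+}(s-\M(u))\,\dd u .
\]
These are functions of $s$, with $\partial_s\xi_+=1/\alpha$, $\partial_s\xi_-=-1/\beta$ and $e^{-I}=f_s(\xi_+)/f_s(\xi_-)$.

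For $z\in(\zeta,1)$ and $s\in(\gamma,\M(z))$, put $\mu=z-\xi_+>0$ and
\begin{equation}\label{ER}
R(s)=\int_{\xi_-}^{z}|\M(u)-s|\,\dd u,\qquad\text{so that}\quad e^{-R(s)}=\frac{f_s(\xi_+)^2}{f_s(\xi_-)f_s(z)} .
\end{equation}
Then $R'=\lambda-\mu$ and $R''=2/\alpha+1/\beta>0$. Since $R'$ is negative near $\gamma$ and positive near $\M(z)$, there is a unique minimizer $s_*$, and $\lambda=\mu$ there. A star will indicate evaluation at $s_*$. Thus $\lambda_*$ is the solution in $(0,z/2)$ of $\M(z-\lambda)=\M(z-2\lambda)$, and the minimum of $R$ is
\begin{equation}\label{EJ}
J=m\log\frac{z(z-2\lambda_*)}{(z-\lambda_*)^2}+n\log\frac{(1-z+\lambda_*)^2}{(1-z)(1-z+2\lambda_*)} .
\end{equation}
These definitions make sense for real $m,n>0$. We write $\zeta(x,y)$, $J(x,y)$ and so on when the vertex varies.

\subsection{Tail asymptotics for the exit point}

By \eqref{EShift}, the next theorem describes the whole tail of the exit point.

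\begin{thm}\label{TExit}
Let $m,n\ge1$ and $z\in(\zeta,1)$.
\begin{enumerate}[\normalfont(a)]
\item $\P\{\Z^{z,\hor}(m,n)>0\}\le e^{-J}$.
\item There is an absolute constant $C_0$ such that, whenever $\Theta=\min\{n,J\}\ge C_0$,
\[
\P\{\Z^{z,\hor}(m,n)>0\}
=\frac{2\varkappa_m\,e^{-J}}{\pi\lambda_*^4\,\alpha_*^{3/2}(\alpha_*+2\beta_*)^{1/2}}\,\bigl(1+O(\Theta^{-1/2})\bigr).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{CExit}
\begin{enumerate}[\normalfont(a)]
\item Fix $\delta>0$ and $K\ge0$. Let $(m,n)\in S_\delta\cap\bbZ^2$, $N=m+n$, $z\in(0,1)$ with $|z-\zeta|\le KN^{-1/3}$, and $k\in\bbZ_{\ge0}$. Set
\[
t=\sigma(z-\zeta)+\frac{k}{2\zeta^2\sigma^2}.
\]
There are $t_0,\epsilon_0>0$ such that for $t_0\le t\le\epsilon_0N^{1/3}$,
\[
\P\{\Z^{z,\hor}(m,n)>k\}=\frac{243\sqrt3}{32\pi\,t^{6}}\exp\Bigl\{-\frac{8t^3}{27}+O\Bigl(\frac1{t^{3/2}}+\frac{t^4}{N^{1/3}}\Bigr)\Bigr\}.
\]
All constants here depend only on $\delta$ and $K$.
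\item For $x,y>0$, $r\in[0,x)$ and $z\in(\zeta(x-r,y),1)$,
\[
\lim_{N\to\infty}N^{-1}\log\P\{\Z^{z,\hor}(\lceil Nx\rceil,\lceil Ny\rceil)>Nr\}=-J(x-r,y).
\]
\end{enumerate}
\end{cor}

Leading constants for the transversal fluctuations of bulk geodesics were found by Agarwal and Basu \cite{AB}, and for the directed landscape by Das, Dauvergne and Vir\'ag \cite{DDV}. Those results are on the logarithmic scale and concern models without boundary weights.

\begin{rem}
The scaling limit of the exit point is described in \cite{MT,LeD} by the stationary KPZ scaling function of Pr\"ahofer and Spohn. From numerical data, these authors estimated that the function decays like $e^{-c|t|^3}$ with $c=0.295(5)$, possibly with logarithmic corrections in the exponent \cite[(5.19)]{PS}. Corollary \ref{CExit}(a) agrees with both predictions, since $8/27=0.2962\ldots$. We do not use this connection.
\end{rem}

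\begin{rem}\label{RRange}
We show in Section \ref{SExit} that $J\le n\bigl(1+\log\frac1{1-z}\bigr)$. So for $z$ bounded away from $1$, Theorem \ref{TExit}(b) is asymptotically exact whenever $J\to\infty$, even if $m$ stays bounded. It says nothing when $z\to1$ with $n$ bounded, and there the formula can fail. For $m=n=1$ the probability is $1-z$, while the main term is about $4.8(1-z)$ as $z\to1$. We do not claim that the error $O(\Theta^{-1/2})$ is optimal.
\end{rem}

\subsection{Right tail asymptotics for the increment-stationary LPP}

If $s>\M(z)=\E[\Gb^z]$ then $\xi_-<z<\xi_+$, and $I$ is the sum of
\[
I_-=\int_{\xi_-}^z(s-\M(u))\,\dd u\qquad\text{and}\qquad I_+=\int_z^{\xi_+}(s-\M(u))\,\dd u .
\]

\begin{thm}\label{TTail}
There is an absolute constant $C_0$ with the following property. For all $m,n\ge1$, $z\in(0,1)$ and $s>\M(z)$ such that $\Theta=\min\{I_-,I_+\}\ge C_0$,
\[
\P\{\Gb^z>s\}=\biggl(\frac{\varkappa_m\,e^{-I_-}}{(z-\xi_-)\sqrt{2\pi\beta}}+\frac{\varkappa_n\,e^{-I_+}}{(\xi_+-z)\sqrt{2\pi\alpha}}\biggr)\bigl(1+O(\Theta^{-1/2})\bigr).
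\]
\end{thm}

\begin{cor}\label{CTail}
Fix $\delta>0$. Let $(m,n)\in S_\delta\cap\bbZ^2$ and $N=m+n$. With constants depending only on $\delta$, for $t_0\le t\le\epsilon_0N^{2/3}$,
\[
\P\{\Gb^\zeta>\gamma+\sigma t\}=\frac1{\sqrt\pi\,t^{3/4}}\exp\Bigl\{-\frac{2t^{3/2}}3+O\Bigl(\frac1{t^{3/4}}+\frac{t^2}{N^{1/3}}\Bigr)\Bigr\}.
\]
\end{cor}

The upper bound $e^{-I_-}+e^{-I_+}$ is contained in \cite[Section 4]{EJS20}. The lower bound of \cite[Theorem 2.3]{EJS20} loses a factor $e^{-Ct}$ and holds only near the characteristic direction. Related bounds appear in \cite{Bha,LS} for stationary models, in \cite{FV} for the limiting distributions, and in \cite{BBBK} for the bulk model.

\subsection{Speed of convergence of the competition interface}

Let $\varphi_n^\hor$ be the horizontal coordinate of the bulk competition interface \cite{FP}, indexed as in \cite{EJS20}. For $k\in[n-1]$, one has $\varphi_n^\hor\le k$ if and only if the geodesic from $(1,1)$ to $(k+1,n-k+1)$ visits $(2,1)$. Let $\chi$ have the GUE Tracy--Widom distribution, for which $\E[\chi]=-1.771\ldots$.

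\begin{thm}\label{TCif}
For $n\ge2$ and $k\in[n-1]$,
\[
\P\{\varphi_n^\hor\le k\}=\frac12+\frac{2k-n}2\,\E\biggl[\frac1{\G(k+1,n-k+1)}\biggr].
\]
Consequently $|\P\{\varphi_n^\hor\le nx\}-\zeta(x,1-x)|\le C(\delta)n^{-2/3}$ for $x\in[\delta,1-\delta]$. For each $x\in(0,1)$,
\[
\lim_{n\to\infty}n^{2/3}\bigl(\P\{\varphi_n^\hor\le nx\}-\zeta(x,1-x)\bigr)
=\frac{(1-2x)\,\sigma(x,1-x)}{2\gamma(x,1-x)^2}\,\E[\chi].
\]
\end{thm}

The earlier bound was $C(n^{-1}\log n)^{1/3}$ \cite[Theorem 2.9]{EJS20}. The expectation in \cite[Section 1.6]{EJS23} that the cube-root order is optimal is therefore not borne out.

\section{Proof of Theorem \ref{TExit}(a)}

Harris' inequality \cite{Har} states that nonnegative increasing functions of independent variables are positively correlated. So are two decreasing functions, while an increasing and a decreasing function are negatively correlated. The next lemma contains Theorem \ref{TExit}(a), along with two bounds needed for part (b).

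\begin{lem}\label{LHarris}
Let $z\in(\zeta,1)$, $H=H^z$ and $V=V^z$.
\begin{enumerate}[\normalfont(a)]
\item $\P\{H>V\}\le e^{-J}$, and $\P\{H>V,\,H>r\}\le e^{-R(r)}$ for $r\in[s_*,\M(z))$.
\item $\P\{V<H\le r\}\le 4e\,I(r)e^{-R(r)}$ for $r\in(\gamma,s_*]$ with $I(r)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\in(\gamma,\M(z))$. Evaluate $\xi_\pm,\lambda,\mu$ at $r$ and write $u=\xi_+<z$. Then $H\le H^u\le\Gb^{u,\xi_-}$, and \eqref{ERains} gives
\begin{equation}\label{ETwo}
\E[e^{\lambda(H^u-r)}]\le e^{-I(r)},\qquad
\E[e^{-\mu(\Gb^{u,z}-r)}]=\frac{f_r(u)}{f_r(z)}=e^{I(r)-R(r)} .
\end{equation}

(a) On $\{H>V\}$ one has $\Gb^{u,z}=H^u$. By Harris' inequality and \eqref{ETwo},
\[
\E\bigl[e^{(\lambda-\mu)(H^u-r)}\one\{H>V\}\bigr]\le\E\bigl[e^{\lambda(H^u-r)}e^{-\mu(\Gb^{u,z}-r)}\bigr]\le e^{-R(r)} .
\]
Both claims follow, because $\lambda=\mu$ for $r=s_*$ and $\lambda\ge\mu$ for $r\ge s_*$.

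(b) By \eqref{ETwo}, $\P\{H>r\}\le\P\{H^u>r\}\le e^{-I(r)}$. By Harris' inequality and \eqref{ETwo},
\[
\P\{V\le r\}\,\P\{H^u\le r\}\le\P\{\Gb^{u,z}\le r\}\le e^{I(r)-R(r)} .
\]
Hence $\P\{V\le r\}\le2e^{I(r)-R(r)}$ whenever $I(r)\ge1$.

Now fix $r$ as in (b) and let $L=\lceil I(r)\rceil$. Put $r_0=0$ and $r_L=r$, and define $r_j$ by $I(r_j)=j$ for $0<j<L$. Another use of Harris' inequality gives
\[
\P\{V<H\le r\}\le\sum_{j=1}^L\P\{H>r_{j-1}\}\,\P\{V\le r_j\}\le\sum_{j=1}^Le^{1-j}\cdot2e^{j-R(r_j)} .
\]
Since $R$ decreases on $(\gamma,s_*]$, the sum is at most $2eLe^{-R(r)}$.
\end{proof}

\section{Contour integral formulas}

For $\mathbf u,\mathbf v\in\mathbb C^k$ define
\[
\cC(\mathbf u;\mathbf v)=\det\Bigl[\frac1{u_i-v_j}\Bigr]=\pm\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(u_i-v_j)},\qquad
p_l=\sum_iu_i^l-\sum_jv_j^l .
\]
Hadamard's inequality gives
\begin{equation}\label{EHad}
|\cC(\mathbf u;\mathbf v)|^2\le k^kd^{-2k}\quad\text{if }|u_i-v_j|\ge d\text{ for all }i,j.
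\end{equation}
By this bound the series below converge absolutely, locally uniformly in their parameters.

\subsection{The one-point formula}

Let $(a_i)$ and $(b_j)$ be finite real sequences with $\max a_i<\min b_j$. Let $T$ be the last-passage time across the rectangle with independent $\Exp(b_j-a_i)$ weights, and put
\[
g_s(u)=e^{-su}\prod_i(u-a_i)\prod_j(b_j-u)^{-1}.
\]
Let $\Sigma_a$ and $\Sigma_b$ be contours, exterior to each other, around the $a_i$ and the $b_j$. Borodin and P\'ech\'e \cite[Section 2 and Theorem 3]{BP} proved that for $s>0$,
\[
\P\{T\le s\}=\det(1-\mathrm K)_{L^2(s,\infty)},\qquad
\mathrm K(x,y)=\oint_{\Sigma_b}\dd u\oint_{\Sigma_a}\dd v\,\frac{g_x(u)}{g_y(v)(v-u)} .
\]
For a polynomial $\Psi$ in $p_1$ and $p_2$, write
\[
\langle\Psi\rangle_s=\sum_{k\ge0}\frac1{k!^2}\oint_{\Sigma_b^k}\dd\mathbf u\oint_{\Sigma_a^k}\dd\mathbf v\;\cC(\mathbf u;\mathbf v)^2\,\Psi\prod_{i=1}^k\frac{g_s(u_i)}{g_s(v_i)} ,
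\]
where $p_1=p_2=0$ in the term $k=0$. Expand the Fredholm determinant with $\Sigma_a$ to the left of $\Sigma_b$, integrate over $(s,\infty)^k$, and symmetrize in $\mathbf v$. This gives the first of the identities
\begin{equation}\label{EBP}
\P\{T\le s\}=\langle1\rangle_s,\qquad \partial_s\langle\Psi\rangle_s=-\langle p_1\Psi\rangle_s ,
\end{equation}
and the second is immediate.

As in \cite{BR,FS}, we remove a corner weight by differentiation. If $T$ is the sum of an $\Exp(\theta)$ variable and an independent continuous variable $T'$, then
\begin{equation}\label{ECorner}
\P\{T'\le s\}=(1+\theta^{-1}\partial_s)\P\{T\le s\}.
\end{equation}

\subsection{The first step of the geodesic}

Set
\[
Q=\tfrac12(p_2-p_1^2)-zp_1=\tfrac12\Bigl(\sum_i(u_i-z)^2-\sum_j(v_j-z)^2-p_1^2\Bigr).
\]
A quadratic expression in power sums also occurs in Liu's formula for the location of the bulk geodesic \cite{Liu}, which is derived differently.

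\begin{lem}\label{LDens}
Let $w>0$, $z<1$ and $z<w$. Take $a=(z,0,\dots,0)$ with $m$ zeros and $b=(w,1,\dots,1)$ with $n$ ones, so that $g_s(u)=f_s(u)\frac{u-z}{w-u}$. Then for $s>0$,
\[
\P\{\Gb^{w,z}\le s\}=\Bigl\langle1-\frac{p_1}{w-z}\Bigr\rangle_s,\qquad
\P\{H^w\in\dd s,\ H^w>V^z\}=-\frac{\langle Q\rangle_s}{w-z}\,\dd s .
\]
\end{lem}

\begin{proof}
Write $H=H^w$ and $V=V^z$. Place an independent $\Exp(w-z)$ weight $\omega_0$ at the origin. Then $T=\omega_0+\Gb^{w,z}$, and the first formula follows from \eqref{EBP} and \eqref{ECorner}.

Now append the row $j=-1$, with a large parameter $b_{-1}=W$. It carries the weights $\eta(i,-1)/W$ for $i\in[m]$, and an $\Exp(W-z)$ weight at $(0,-1)$. The last-passage time from $(1,-1)$ has the form $H+\Delta_W/W$ with $0\le\Delta_W\le\sum_{i\in[m]}\eta(i,-1)$. The last-passage times from $(i,0)$, $i\ge2$, are strictly smaller than $H$. Hence a.s.\ $\Delta_W=\eta(1,-1)$ for all large $W$. The last-passage time from $(0,-1)$, without its first weight, is
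\[
T_W=\max\{T,\,H+\Delta_W/W\}.
\]
We compute $\P\{T\le s<T_W\}$ to order $W^{-2}$ in two ways.

First apply \eqref{EBP} and \eqref{ECorner} to the enlarged rectangle. There $g_s(u)$ is replaced with $g_s(u)/(W-u)$, and $\Sigma_b$ acquires a circle around $W$. Since $\cC$ vanishes when two $u$-variables coincide, at most one of them contributes the residue at $W$. Such terms total $O(W^Ce^{-sW})$. In the other terms the integrand of $\langle1\rangle_s$ is multiplied by
\[
\Bigl(1-\frac{p_1}{W-z}\Bigr)\prod_{i=1}^k\frac{W-v_i}{W-u_i}=1+\frac Q{W^2}+O\Bigl(\frac{C^k}{W^3}\Bigr).
\]
The constants in this paragraph depend on the fixed parameters and contours. Therefore, locally uniformly in $s>0$,
\begin{equation}\label{EW}
\lim_{W\to\infty}W^2\,\P\{T\le s<T_W\}=-\langle Q\rangle_s .
\end{equation}

Second, let $\psi$ be continuous with compact support in $(0,\infty)$. Integrating over the value $\omega_0=r/W$ gives
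\[
W^2\int\psi(s)\,\P\{T\le s<T_W\}\,\dd s=(w-z)\int_0^\infty e^{-(w-z)r/W}\,\E\Bigl[W\int_T^{T_W}\psi(s)\,\dd s\Bigr]\dd r ,
\]
where on the right-hand side
\[
T=r/W+\max\{H,V\},\qquad W(T_W-T)=\bigl(\Delta_W-r-W(V-H)^+\bigr)^+ .
\]
The quantity inside the expectation is bounded by $\|\psi\|_\infty\bigl(\sum_i\eta(i,-1)-r\bigr)^+$. It converges a.s.\ to $\psi(H)\one\{H>V\}(\eta(1,-1)-r)^+$. Since $\int_0^\infty\E[(\eta(1,-1)-r)^+]\,\dd r=1$, dominated convergence gives the limit $(w-z)\E[\psi(H)\one\{H>V\}]$. Comparison with \eqref{EW} proves the second formula.
\end{proof}

\subsection{The stationary case}

Let $z\in(0,1)$ and abbreviate $f=f_s$. Let $\Sigma_0$ enclose $0$ and let $\Sigma_1$ enclose $z$ and $1$, with the two contours exterior to each other. Either may be a union of loops. For $k\ge0$, with $\mathbf u=(u_0,\dots,u_k)$ and $\mathbf v=(z,v_1,\dots,v_k)$, define
\[
\cT_k[\Psi]=\frac1{k!\,(k+1)!}\oint_{\Sigma_1^{k+1}}\dd\mathbf u\oint_{\Sigma_0^k}\dd v_1\cdots\dd v_k\;
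\cC(\mathbf u;\mathbf v)^2\,\Psi\,\frac{\prod_{i=0}^kf(u_i)}{f(z)\prod_{j=1}^kf(v_j)} .
\]

\begin{prop}\label{PStat}
For $s>0$,
\[
\P\{\Gb^z\le s\}=\sum_{k\ge0}\cT_k[p_1],\qquad \P\{H^z\in\dd s,\ H^z>V^z\}=\sum_{k\ge1}\cT_k[Q]\,\dd s .
\]
\end{prop}

\begin{proof}
Take $w>z$ close to $z$, and let $g=g_s$ be as in Lemma \ref{LDens}. We claim that
\begin{equation}\label{ERes}
\langle\Psi\rangle_s=\frac{w-z}{f(z)}\sum_{k\ge0}\frac1{k!\,(k+1)!}\oint_{\Sigma_1^{k+1}}\oint_{\Sigma_0^k}\cC(\mathbf u;\mathbf v)^2\,\Psi\,\frac{\prod_{i=0}^kg(u_i)}{\prod_{j=1}^kg(v_j)} .
\end{equation}
Let $\Sigma_b$ consist of small circles around $w$ and $1$, and let $\Sigma_a$ consist of $\Sigma_0$ and a small circle around $z$. The pole of $1/g$ at $z$ is simple with residue $(w-z)/f(z)$, and at most one $v$-variable can contribute it. The terms of $\langle\Psi\rangle_s$ in which one does so add up to the right-hand side of \eqref{ERes} with $\Sigma_b$ in place of $\Sigma_1$.

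Enlarging $\Sigma_b$ to $\Sigma_1$ adds residues at $u_i=z$. These poles are simple because $g(z)=0$, so again at most one variable contributes. Taking the residue deletes the pair $(u_i,z)$ from $\cC^2$ and from $\Psi$, and produces the factor $g'(z)=f(z)/(w-z)$. There are $k+1$ choices of $i$. The added terms are thus exactly the terms of $\langle\Psi\rangle_s$ with all $v$-variables on $\Sigma_0$. This proves \eqref{ERes}.

Insert \eqref{ERes} into Lemma \ref{LDens} and let $w\downarrow z$. Then $g\to-f$ on the contours, and there are $2k+1$ such factors. Also $H^w\to H^z$ a.s., the law of $\Gb^z$ is continuous, and $\P\{H^z=V^z\}=0$. Both formulas follow, since $Q=0$ when $k=0$.
\end{proof}

\section{Saddle point estimates}

Throughout this section $s>\gamma$. Multiplying $\M-s$ by $u(1-u)$ gives a quadratic polynomial, whence
\begin{gather}
\M(u)-s=\frac{s(u-\xi_-)(u-\xi_+)}{u(1-u)},\qquad m=s\xi_-\xi_+,\qquad n=s(1-\xi_-)(1-\xi_+),\label{EQuad}\\
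\alpha=\frac{s\lambda}{\xi_+(1-\xi_+)},\qquad\beta=\frac{s\lambda}{\xi_-(1-\xi_-)} .\label{Eab}
\end{gather}
Introduce
\[
\ell=s-\gamma,\qquad D=\frac{s\lambda^3}{\xi_+(1-\xi_-)} .
\]
Note that $\lambda\le\xi_+(1-\xi_-)$, so $D\le s\lambda^2$. The symmetry $(m,n,u)\mapsto(n,m,1-u)$ exchanges $\alpha$ and $\beta$ and preserves $\lambda,\ell,I$ and $D$.

\begin{lem}\label{LPar}
\begin{enumerate}[\normalfont(a)]
\item $D/6\le I\le\lambda\ell\le D$.
\item $\lambda^2\alpha$ and $\lambda^2\beta$ lie in $[D,\,8D(1+D)]$.
\item $m^{-1}\le(\beta\xi_-^2)^{-1}\le m^{-1}+D^{-1}$.
\item The $s$-derivatives of $\log\lambda$, $\log\alpha$ and $\log\beta$ are at most $4/\ell$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u\in[\xi_-,\xi_+]$, \eqref{EQuad} gives
\[
\frac{s(u-\xi_-)(\xi_+-u)}{\xi_+(1-\xi_-)}\le s-\M(u)\le s\cdot\frac\lambda{\xi_+}\cdot\frac\lambda{1-\xi_-}=\frac D\lambda .
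\]
Integrate the first inequality, and note that the maximum of $s-\M$ is $\ell$.

(b) By symmetry it suffices to consider $\lambda^2\beta=D\xi_+/\xi_-$. If $\xi_+>2\xi_-$ then $\lambda>\xi_+/2$, so $D\ge s\xi_+^2/8=m\xi_+/(8\xi_-)$. Hence $1\le\xi_+/\xi_-\le\max\{2,8D\}$.

(c) By \eqref{EQuad} and \eqref{Eab},
\[
\frac1{\beta\xi_-^2}-\frac1m=\frac{1-\xi_+}{s\lambda\xi_+}=\frac1D\cdot\frac{\lambda^2(1-\xi_+)}{\xi_+^2(1-\xi_-)}\in\Bigl[0,\frac1D\Bigr].
\]

(d) By (a) and (b), $\partial_s\lambda=1/\alpha+1/\beta\le2\lambda/\ell$. By \eqref{Eab},
\[
\partial_s\log\beta=\frac1s+\partial_s\log\lambda+\frac{1-2\xi_-}{s\lambda},
\]
and $\ell\le D/\lambda\le s\lambda\le s$. The bound for $\alpha$ is symmetric.
\end{proof}

Let $\Gamma_-=\{|v|=\xi_-\}$ and $\Gamma_+=\{|1-u|=1-\xi_+\}$. On these circles define complex measures and rescaled coordinates by
\begin{align*}
\nu_-(\dd v)&=\sqrt{2\pi\beta}\,\frac{f(\xi_-)}{f(v)}\frac{\dd v}{2\pi\ii},& Y&=-\ii\sqrt\beta\,(v-\xi_-),\\
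\nu_+(\dd u)&=-\sqrt{2\pi\alpha}\,\frac{f(u)}{f(\xi_+)}\frac{\dd u}{2\pi\ii},& X&=\ii\sqrt\alpha\,(u-\xi_+).
\end{align*}

\begin{lem}\label{LGauss}
Suppose $D\ge1$.
\begin{enumerate}[\normalfont(a)]
\item $\int(1+|Y|)^j\,\dd|\nu_-|\le C_j$ for each $j\ge0$.
\item $\nu_-(\Gamma_-)=\varkappa_m+O(D^{-1/2})$.
\item $\int Y\dd\nu_-=O(D^{-1/2}+m^{-1/2})$ and $\int Y^2\dd\nu_-=1+O(D^{-1/2}+m^{-1/2})$.
\end{enumerate}
The same statements hold with $(\nu_+,\Gamma_+,X,n)$ in place of $(\nu_-,\Gamma_-,Y,m)$.
\end{lem}

\begin{proof}
By symmetry we treat only $\nu_-$. Put $\epsilon=(\beta\xi_-^2)^{-1/2}$, which is at most $\sqrt2$ by Lemma \ref{LPar}(c). Write $v=\xi_-e^{\ii\epsilon\tau}$ with $|\tau|\le\pi/\epsilon$. Then
\[
Y=\frac{e^{\ii\epsilon\tau}-1}{\ii\epsilon},\qquad
\nu_-(\dd v)=e^{\phi(\tau)+\ii\epsilon\tau}\frac{\dd\tau}{\sqrt{2\pi}},\qquad
\phi(\tau)=\log\frac{f(\xi_-)}{f(v)} .
\]
We compare $\phi$ with $\phi_\epsilon(\tau)=\epsilon^{-2}(e^{\ii\epsilon\tau}-1-\ii\epsilon\tau)$. We use the following consequences of \eqref{EQuad} and \eqref{Eab}:
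\[
s-\frac n{(1-\xi_-)^2}=\beta\xi_-,\qquad \frac n{(1-\xi_-)^3}\le\frac{\beta\xi_-}\lambda .
\]

Up to an additive constant, $\operatorname{Re}\phi$ equals $s\xi_-q+\frac n2\log(1-2\xi_-q+\xi_-^2)$ with $q=\cos\epsilon\tau$. This function of $q$ is concave, and its slope at $q=1$ is $\epsilon^{-2}$. Hence
\[
\operatorname{Re}\phi\le-\epsilon^{-2}(1-\cos\epsilon\tau)=\operatorname{Re}\phi_\epsilon\le-2\tau^2/\pi^2 .
\]
Since $|Y|\le|\tau|$, part (a) follows.

Both $\phi$ and $\phi_\epsilon$ vanish to second order at $0$. Moreover $\phi''=-\epsilon^2v\bigl(s-n(1-v)^{-2}\bigr)$ and $\phi_\epsilon''=-\epsilon^2v\beta\xi_-$. Therefore
\[
|\phi''-\phi_\epsilon''|\le\epsilon^2\xi_-\frac{2n|v-\xi_-|}{(1-\xi_-)^3}\le\frac{2|\tau|}{\lambda\sqrt\beta}\le\frac{2|\tau|}{\sqrt D},
\]
and so $|e^\phi-e^{\phi_\epsilon}|\le D^{-1/2}|\tau|^3e^{-2\tau^2/\pi^2}$. For $j\le2$ this gives
\[
\int Y^j\dd\nu_-=F_j(\epsilon)+O(D^{-1/2}),\qquad
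F_j(\epsilon)=\int_{-\pi/\epsilon}^{\pi/\epsilon}Y^je^{\phi_\epsilon(\tau)+\ii\epsilon\tau}\frac{\dd\tau}{\sqrt{2\pi}} .
\]
One has $|\partial_\epsilon\phi_\epsilon|\le|\tau|^3/6$ and $|\partial_\epsilon Y|\le\tau^2/2$, so $F_j'$ is bounded on $(0,\sqrt2]$. As $\epsilon\to0$, $F_j(\epsilon)$ tends to the $j$th standard Gaussian moment. Lemma \ref{LPar}(c) gives $|\epsilon-m^{-1/2}|\le D^{-1/2}$, which proves (c). Part (b) follows as well, because
\[
F_0(m^{-1/2})=\sqrt{2\pi m}\,e^{-m}\oint e^{mv}v^{-m}\,\dd v=\varkappa_m .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{TExit}(b) and Corollary \ref{CExit}}\label{SExit}

\begin{proof}[Proof of Theorem \ref{TExit}(b)]
Write $H=H^z$ and $V=V^z$.

\emph{Step 1: the parameters at $s_*$.} In this step everything is evaluated at $s_*$. Since $\xi_++\lambda=z<1$, we have $\lambda<1-\xi_+$. Hence
\begin{equation}\label{EStar}
\lambda^2\alpha=D\,\frac{1-\xi_-}{1-\xi_+}\le2D,\qquad \alpha\le2\beta,\qquad D\le s\lambda^2\le n .
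\end{equation}
On $[\xi_+,z]$ one has $\M(u)-s\le n/(1-u)$. Together with $I\le D\le n$, this gives the bound on $J$ quoted in Remark \ref{RRange}.

We claim that $D\ge\Theta/18$. If $\lambda\le(1-\xi_+)/2$, then $1-z\ge(1-\xi_-)/3$. In that case \eqref{EQuad} gives $\M-s\le6D/\lambda$ on $[\xi_+,z]$, so $J\le7D$. Otherwise $\lambda>(1-\xi_+)/2$ and $\lambda>(1-\xi_-)/3$, so $D\ge s\lambda^3/(1-\xi_-)\ge n/18$.

It thus suffices to obtain the relative error $O(D_*^{-1/2})$ for $D_*$ larger than an absolute constant.

\emph{Step 2: a window around $s_*$.} Let $U=[s_*-\ell_*/2,\,s_*+\ell_*/2]$. By Lemma \ref{LPar}(d), the values of $\lambda,\alpha,\beta$ on $U$ are comparable to their values at $s_*$. By Lemma \ref{LPar}(a), $I\asymp D\asymp D_*$ on $U$.

The function $\xi_+$ is concave in $s$, with slope $1/\alpha_*\le\lambda_*/\ell_*$ at $s_*$. Hence $-\lambda_*\le\xi_+(s)-\xi_+(s_*)\le\lambda_*/2$ on $U$, that is,
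\[
\lambda_*/2\le\mu\le2\lambda_*\quad\text{on }U.
\]
In particular $U\subset(\gamma,\M(z))$, and $|\partial_s\log\mu|=1/(\alpha\mu)\le C/\ell_*$ on $U$.

\emph{Step 3: the density on the window.} Fix $s\in U$ and use Proposition \ref{PStat} with $\Sigma_0=\Gamma_-$ and $\Sigma_1=\Gamma_+$. On these contours,
\begin{equation}\label{EDist}
|u-z|\ge\mu,\quad|u-v|\ge\lambda,\quad|u-\xi_+|\le\frac{\lambda|X|}{\sqrt D},\quad|v-\xi_-|\le\frac{\lambda|Y|}{\sqrt D}.
\end{equation}
For $k=1$ one has $Q=-(u_0-v)(u_1-v)$. Therefore
\[
\cC^2Q=-(u_0-u_1)^2h,\qquad h=\frac{(z-v)^2}{(u_0-z)^2(u_1-z)^2(u_0-v)(u_1-v)} .
\]
Since $(u_0-u_1)^2=-(X_0-X_1)^2/\alpha$, \eqref{ER} gives
\[
\cT_1[Q]=\frac{e^{-R(s)}}{2(2\pi)^{3/2}\alpha^2\beta^{1/2}}\int(X_0-X_1)^2\,h\;\nu_+(\dd u_0)\,\nu_+(\dd u_1)\,\nu_-(\dd v).
\]
The value of $h$ at $(\xi_+,\xi_+,\xi_-)$ is $h_0=(\lambda+\mu)^2\mu^{-4}\lambda^{-2}$. By \eqref{EDist} and $\mu\asymp\lambda$,
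\[
|h/h_0-1|\le CD^{-1/2}(1+|X_0|+|X_1|+|Y|)^3 .
\]
Since $n\ge D_*$, Lemma \ref{LGauss} shows that the last integral is $2\varkappa_mh_0(1+O(D^{-1/2}))$. Thus
\begin{equation}\label{EMain}
\cT_1[Q]=A(s)e^{-R(s)}\bigl(1+O(D_*^{-1/2})\bigr),\qquad
A=\frac{\varkappa_m(\lambda+\mu)^2}{(2\pi)^{3/2}\alpha^2\beta^{1/2}\mu^4\lambda^2}.
\end{equation}

For $k\ge2$, \eqref{EDist} gives $|Q|\le C(k+1)^2\lambda^2\prod_i(1+|X_i|)^2\prod_j(1+|Y_j|)^2$. By \eqref{EHad} and Lemma \ref{LGauss}(a),
\begin{align*}
|\cT_k[Q]|&\le\frac{C^k}{k!}\,\lambda^{-2k}\alpha^{-(k+1)/2}\beta^{-k/2}e^{-R-(k-1)I}\\
&\le\frac{C^k}{k!}\,Ae^{-R}\,\lambda^2\alpha\,\bigl(\lambda^2\sqrt{\alpha\beta}\,\bigr)^{1-k}e^{-(k-1)I}.
\end{align*}
Here $\lambda^2\alpha\le CD$ and $\lambda^2\sqrt{\alpha\beta}\ge D\ge1$. These terms therefore sum to at most $CAe^{-R}e^{-cD_*}$. So the right-hand side of \eqref{EMain} also describes the density of $H$ on the event $\{H>V\}$, uniformly on $U$.

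\emph{Step 4: integration over the window.} By \eqref{EStar} and Lemma \ref{LPar}, $R''\asymp1/\alpha_*\asymp D_*/\ell_*^2$ on $U$. Substitute $s=s_*+\tau R''(s_*)^{-1/2}$. Then $U$ becomes $|\tau|\le\tau_0$ with $\tau_0\asymp D_*^{1/2}$. By Step 2 and Lemma \ref{LPar}(d), the $\tau$-derivatives of $\log A$ and $\log R''$ are $O(D_*^{-1/2})$. Hence, on $U$,
\[
\frac{A(s)}{A(s_*)}=1+O\Bigl(\frac{|\tau|}{\sqrt{D_*}}\Bigr),\qquad
R(s)-J=\frac{\tau^2}2+O\Bigl(\frac{|\tau|^3}{\sqrt{D_*}}\Bigr),\qquad R(s)-J\ge c\tau^2 .
\]
It follows that
\[
\P\{H>V,\ H\in U\}=A(s_*)\sqrt{\frac{2\pi}{R''(s_*)}}\;e^{-J}\bigl(1+O(D_*^{-1/2})\bigr).
\]
Since $\mu_*=\lambda_*$ and $R''=(\alpha+2\beta)/(\alpha\beta)$, this is the expression in the theorem.

\emph{Step 5: outside the window.} At the endpoints of $U$ we have $R\ge J+cD_*$ and $1\le I\le CD_*$. Lemma \ref{LHarris} gives
\[
\P\{H>V,\ H\notin U\}\le CD_*e^{-J-cD_*}.
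\]
The prefactor of $e^{-J}$ in the theorem is at least $cD_*^{-5/2}$, by \eqref{EStar} and Lemma \ref{LPar}(b). So this contribution is absorbed in the error term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CExit}]
Part (b) follows from \eqref{EShift} and Theorem \ref{TExit}(b). Indeed, $J$ is continuous and homogeneous of degree one in the vertex, and the prefactor is of order $N^{-2}$.

In part (a) constants may depend on $\delta$ and $K$. For large $t_0$ we have $k\le CtN^{2/3}$. For small $\epsilon_0$ the vertex $(m',n)=(m-k,n)$ then lies in $S_{\delta/2}$. Let primes refer to this vertex. Since $\partial_m\zeta=1/(2\zeta^2\sigma^3)$,
\[
d:=z-\zeta'=\frac t{\sigma'}\bigl(1+O(tN^{-1/3})\bigr).
\]
Evaluate all remaining quantities at $(m',n)$ and $s=s_*$. We have $s-\gamma'\le\M(z)-\gamma'=O(Nd^2)$, so \eqref{EQuad} gives
\[
\xi_++\xi_-=1+\frac{m'-n}s=2\zeta'+O(d^2).
\]
As $z=\frac12(\xi_++\xi_-)+\frac32\lambda$, this yields $\lambda=\frac23d\,(1+O(d))$. On $[\xi_-,z]$ one has $s/(u(1-u))=\sigma'^3(1+O(d))$, and
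\[
\int_{\xi_-}^z|(u-\xi_-)(u-\xi_+)|\,\dd u=\lambda^3 .
\]
By \eqref{EQuad} and \eqref{Eab}, each of $J$, $\lambda^2\alpha$ and $\lambda^2\beta$ equals
\[
\sigma'^3\lambda^3(1+O(d))=\frac{8t^3}{27}\bigl(1+O(tN^{-1/3})\bigr).
\]
Also $\Theta\asymp t^3$ and $\varkappa_{m'}=1+O(1/N)$. Now apply \eqref{EShift} and Theorem \ref{TExit}(b), noting that $\frac2{\sqrt3\,\pi}\bigl(\frac{27}8\bigr)^2=\frac{243\sqrt3}{32\pi}$.
\end{proof}

\section{Proofs of Theorem \ref{TTail} and Corollary \ref{CTail}}

\begin{proof}[Proof of Theorem \ref{TTail}]
Put $d_-=z-\xi_-$ and $d_+=\xi_+-z$. By the convexity of $\M$,
\begin{equation}\label{Edpm}
\beta d_-^2\ge2I_-\ge2\Theta,\qquad\alpha d_+^2\ge2I_+\ge2\Theta .
\end{equation}
Also $D\ge I\ge2\Theta$. Lemma \ref{LPar}(b) and \eqref{Edpm} then give $d_\pm\ge\lambda/(4D)$.

Let $\Gamma_z$ be the circle around $z$ of radius $r=\lambda/(8D)\le\frac12\min\{d_-,d_+\}$. Inside it, \eqref{EQuad} gives $|\M(u)-s|\le9(s-\M(z))\le9D/\lambda$. Hence $|f(u)|\le e^2f(z)$ on $\Gamma_z$.

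Use Proposition \ref{PStat} with $\Sigma_0=\Gamma_-$ and $\Sigma_1=\Gamma_+\cup\Gamma_z$. Let $\cT_{k,j}$ be the part of $\cT_k[p_1]$ in which exactly $j$ of the $u$-variables lie on $\Gamma_z$. The poles at $u_i=z$ have order at most two, so the residue in these $j$ variables extracts a Taylor coefficient of total degree $j$. Their squared Vandermonde determinant is homogeneous of degree $j(j-1)$ in the differences $u_i-z$. Hence $\cT_{k,j}=0$ for $j\ge3$.

Three terms are explicit. First, $\cT_{0,1}=1$. Next, since $f(\xi_+)/f(z)=e^{-I_+}$ and $f(z)/f(\xi_-)=e^{-I_-}$,
\begin{align*}
-\cT_{0,0}&=-\oint_{\Gamma_+}\frac{f(u)\,\dd u}{f(z)(u-z)}=\frac{e^{-I_+}}{\sqrt{2\pi\alpha}}\int\frac{\nu_+(\dd u)}{u-z},\\
-\cT_{1,2}&=\oint_{\Gamma_-}\frac{f(z)\,\dd v}{f(v)(z-v)}=\frac{e^{-I_-}}{\sqrt{2\pi\beta}}\int\frac{\nu_-(\dd v)}{z-v}.
\end{align*}
In the second line the double residue picks out the coefficient $-2$ of $(u_0-z)(u_1-z)$ in $(u_0-u_1)^2$. By \eqref{Edpm},
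\[
\Bigl|\frac{d_-}{z-v}-1\Bigr|\le\frac{|Y|}{\sqrt\Theta}\ \text{ on }\Gamma_-,\qquad
\Bigl|\frac{d_+}{u-z}-1\Bigr|\le\frac{|X|}{\sqrt\Theta}\ \text{ on }\Gamma_+ .
\]
Lemma \ref{LGauss}(a)--(b) now shows that $-\cT_{0,0}-\cT_{1,2}$ equals the right-hand side of the theorem. This quantity is at least $cD^{-1}e^{-I/2}$, because $d_\pm\le\lambda$, $\min\{I_-,I_+\}\le I/2$, and $\lambda^2\alpha,\lambda^2\beta\le16D^2$.

In the other terms, each $u$-variable is at distance at least $r$ from $z$ and from $\Gamma_-$. Furthermore $|p_1|\le C(k+1)\lambda\prod(1+|X_i|)\prod(1+|Y_l|)$, with the products over the variables on $\Gamma_\pm$. Each of $r$, $\alpha^{-1/2}$ and $\beta^{-1/2}$ is at most $\lambda$. By \eqref{EHad} and Lemma \ref{LGauss}(a),
\[
|\cT_{k,j}|\le\frac{C^{k+1}}{k!}\Bigl(\frac\lambda r\Bigr)^{2k+2}e^{-kI+(j-1)I_+}\le\frac{(CD^2)^{k+1}}{k!}\,e^{-kI+(j-1)I_+}.
\]
The sum over $k=1$, $j\le1$ and over $k\ge2$, $j\le2$ is at most $CD^6e^{-I}$. Relative to the main term this is $O(D^7e^{-D/12})=O(\Theta^{-1/2})$.
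\end{proof}

\begin{proof}[Proof of Corollary \ref{CTail}]
Take $z=\zeta$ and $s=\gamma+\sigma t$, and use $\M(u)-\gamma=\gamma(u-\zeta)^2/(u(1-u))$. Up to factors $1+O(\sqrt t\,N^{-1/3})$, it gives
\[
d_\pm=\frac{\sqrt t}\sigma,\qquad\alpha=\beta=2\sigma^2\sqrt t,\qquad I_\pm=\frac23t^{3/2}.
\]
Insert these into Theorem \ref{TTail}.
\end{proof}

\section{Proof of Theorem \ref{TCif}}

Let $m,n\ge2$. Apply Lemma \ref{LDens} at the vertex $(m-1,n-1)$ with $w=1$ and $z=0$. All weights are then $\Exp(1)$, $T$ has the law of $\G(m,n)$, and $g_s$ is the function $f_s$ attached to $(m,n)$. Write $F(s)=\P\{\G(m,n)\le s\}$, so that $\langle p_1\rangle_s=-F'$ and $\langle p_1^2\rangle_s=F''$.

We eliminate $\langle p_2\rangle_s$ by a change of variables, in the spirit of the Virasoro constraints for matrix integrals \cite{AvM}. The form $\cC(\mathbf u;\mathbf v)^2\,\dd\mathbf u\,\dd\mathbf v$ is invariant when one M\"obius map is applied to all variables. The maps $\psi_\epsilon(u)=u/(u+e^{-\epsilon}(1-u))$ fix $0$ and $1$. So for small $\epsilon$, the value of $\langle1\rangle_s$ is unchanged when $f_s$ is replaced with $f_s\circ\psi_\epsilon$. Now
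\[
\partial_\epsilon\log f_s(\psi_\epsilon(u))\big|_{\epsilon=0}=u(1-u)(\M(u)-s)=su^2-(s+m-n)u+m .
\]
Differentiating at $\epsilon=0$ therefore gives $s\langle p_2\rangle_s=(s+m-n)\langle p_1\rangle_s$. Hence
\[
-\langle Q\rangle_s=\frac12F''(s)+\frac12\Bigl(1+\frac{m-n}s\Bigr)F'(s).
\]
By \eqref{ECorner}, $F'$ tends to $0$ at $0$ and at $\infty$. Integration over $s$ yields
\begin{equation}\label{EFirst}
\P\{\text{the geodesic from $(1,1)$ to $(m,n)$ visits }(2,1)\}=\frac12+\frac{m-n}2\,\E\Bigl[\frac1{\G(m,n)}\Bigr].
\end{equation}
This proves the first assertion.

For the asymptotics, let $(m,n)\in S_\delta$ and $N=m+n$, and let constants depend on $\delta$. We use two known facts:
\begin{itemize}
\item $\E[(\G-\gamma)^4]\le CN^{4/3}$, by \cite{LR} or \cite[Theorem 3.1]{EGO};
\item $(\G-\gamma)/\sigma$ converges to $\chi$ in distribution when $N\to\infty$ and $m/n$ converges \cite{Joh,EK}.
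\end{itemize}
Together they give the convergence of $\E[(\G-\gamma)/\sigma]$ to $\E[\chi]$. Comparison with the weight of a single path gives $\E[\G^{-2}]\le CN^{-2}$. In the identity
\[
\frac1\G=\frac1\gamma-\frac{\G-\gamma}{\gamma^2}+\frac{(\G-\gamma)^2}{\gamma^2\G},
\]
the last term thus has expectation $O(N^{-7/3})$, by the Cauchy--Schwarz inequality. Since $\frac12+\frac{m-n}{2\gamma}=\zeta$, the probability in \eqref{EFirst} equals
\[
\zeta+\frac{(n-m)\sigma}{2\gamma^2}\,\E\Bigl[\frac{\G-\gamma}\sigma\Bigr]+O(N^{-4/3}).
\]
Apply this at the vertex $(\lfloor nx\rfloor+1,\,n-\lfloor nx\rfloor+1)$, where $\zeta=\zeta(x,1-x)+O(1/n)$. The remaining assertions follow. \qed

\end{document}
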